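# The reflection matrices for which the Skorokhod map forgets its initial condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kella and Ramasubramanian proved that, when the reflection matrix is an M-matrix, a coordinate of a reflected path forgets its initial condition if and only if its regulator diverges. We determine exactly the matrices for which this theorem is true. They are the matrices with a Lipschitz Skorokhod map, and also those for which Gauss–Seidel iteration converges under every fair updating order. On this class we prove a contraction estimate and a Loynes theorem, without monotonicity. For every other P-matrix we construct a stable ergodic input that has two stationary solutions with different laws. The same method characterizes uniqueness for the Skorokhod problem in every dimension.

## 1. Introduction

### 1.1 Setting

Let $R$ be a real $n\times n$ matrix with columns $d_1,\dots,d_n$ and with $R_{ii}=1$. Any positive diagonal can be normalized in this way by rescaling the regulator.

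An *input* is a càdlàg path $X:[0,\infty)\to\mathbb R^n$. A *solution* is a càdlàg pair $(W,L)$ such that the *regulator* $L$ is nondecreasing, $L(0-)=0$, and
$$W=X+RL\ge0,\qquad \int_{[0,\infty)}W_i\,dL_i=0\quad(1\le i\le n).$$
When the solution is unique we write $W(X),L(X)$. For inputs indexed by $\mathbb R$, we require that $W-X-RL$ be constant, and we integrate over $\mathbb R$.

The linear complementarity problem
$$w=x+R\ell,\qquad w,\ell\ge0,\qquad w_i\ell_i=0\quad(1\le i\le n) \tag{1}$$
has exactly one solution for every $x$ if and only if $R$ is a *P-matrix*, that is, all its principal minors are positive [11, §3.3]. Constant inputs therefore show that the reflection map can be well defined only for P-matrices. **Except in Theorem 4, $R$ is assumed to be a P-matrix.**

We write $|\cdot|$ for the maximum norm and $|\cdot|_p$ for the $\ell^p$ norm. Positive and negative parts $z^\pm\ge0$, and inequalities between vectors, are coordinatewise. For $J\subset[n]=\{1,\dots,n\}$, the symbols $\mathbb R^J$, $z_J$ and $R_J$ denote the coordinate subspace, the subvector and the principal submatrix.

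### 1.2 Previous results

Suppose that $R$ is an M-matrix, so that $I-R$ is nonnegative with spectral radius below one. Kella and Ramasubramanian [13, Theorem 2.1] proved that
$$W_i(a+X)(t)-W_i(X)(t)\to0\ \text{ for all }a\ge0\quad\Longleftrightarrow\quad L_i(X)(t)\to\infty .$$
They deduced that a stable input with stationary increments has a unique, attracting stationary regime [13, Theorem 2.10]. Their proofs use the monotonicity results of Kella and Whitt [14]. Still for M-matrices, Blanchet and Chen [9] and Banerjee and Budhiraja [4] obtained geometric contraction in the number of tours of the faces, and explicit convergence rates for reflected Brownian motion.

Beyond M-matrices, Dupuis and Ishii [12] and Krejčí and Vladimirov [15] gave sufficient conditions for Lipschitz continuity of the Skorokhod map. For Lipschitz maps, stability of fluid paths and diffusions was proved in [10, 3]. Under the Dupuis–Ishii condition, Lipshutz and Ramanan [16] proved that the derivative process of reflected Brownian motion contracts once all faces have been visited.

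For continuous inputs, uniqueness is known when the matrix of absolute values of the entries of $I-R$ has spectral radius below one. Dimension two was settled by Mandelbaum (see [5]) and by Bass and Burdzy [6]. The latter paper also treats spectral radius equal to one, in all dimensions, for Brownian inputs.

### 1.3 Results

Define the projections
$$\Pi_i z=z-z_id_i .$$
The map $\Pi_i$ describes how one Gauss–Seidel update for the matrix $R$ changes the residual.

A *word* is a sequence $i_1,i_2,\dots$ of letters from $[n]$. Its *orbit* from $z^0$ is given by $z^k=\Pi_{i_k}z^{k-1}$. A finite word is *complete* if it contains every letter. An infinite word is *fair* if it contains every letter infinitely often. We use the same adjectives for the corresponding products and orbits.

**Theorem 1.** *The following are equivalent.*

* **(F)** *If $a\ge0$, and $(W,L)$ and $(W',L')$ are solutions for inputs $a+X$ and $X$ with all coordinates of $L$ and $L'$ diverging, then $W(t)-W'(t)\to0$.*
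* **(St)** *If an input on $\mathbb R$ has stationary ergodic increments, $E\sup_{0\le t\le1}|X(t)-X(0)|<\infty$ and $R^{-1}E[X(1)-X(0)]<0$, then any two stationary solutions $W,W'$ have the same marginal law.*
* **(Lip)** *Every input has a unique solution, and there is $K$ such that, for all $X,X',t$,*
$$\sup_{[0,t]}|W(X)-W(X')|\le K\sup_{[0,t]}|X-X'|.$$
* **(DI)** *(The Dupuis–Ishii condition.) There is a compact convex set $B$ with $0$ in its interior such that, whenever $z\in\partial B$ and $|z_i|<1$, every normal to $B$ at $z$ is orthogonal to $d_i$.*
* **(G)** *Every fair orbit tends to $0$.*
* **(N)** *There is a norm with $\|\Pi_iz\|+|z_i|\le\|z\|$ for all $z$ and $i$.*

Let $\mathcal G$ be the class of these matrices. It is open. It contains all M-matrices, all matrices obtained from them by changing off-diagonal signs, and all symmetric positive definite matrices (Section 7). For $R\in\mathcal G$, fix a norm as in (N).

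**Theorem 2.** *Let $R\in\mathcal G$.*

**(a)** *For every input $X$ and every $i$, the following are equivalent.*

1. *$W_i(a+X)(t)-W_i(X)(t)\to0$ for all $a\ge0$.*
2. *$L_i(a+X)(t)\to\infty$ for some, equivalently all, $a\in\mathbb R^n$.*
3. *$W_i(X')(t)-W_i(X)(t)\to0$ whenever $X'-X$ has a finite limit.*
4. *$\inf_t(X+R\hat L)_i(t)=-\infty$. Here $\hat L_i=0$, and for $J=[n]\setminus\{i\}$, $\hat L_J$ is the regulator for the matrix $R_J$ and the input $X_J$.*

**(b)** *There is $q\in(0,1)$ with the following properties. Let $(W,L)$ and $(W',L')$ be solutions for inputs whose difference is constant on $[s,t]$, and put $z=W-W'$. Then*
$$\|z(t)\|+\sum_i\operatorname{Var}_{[s,t]}(L_i-L_i')\le\|z(s)\|. \tag{2}$$
*If each $W_i$ and each $W_i'$ has a zero in $[s,t]$, then*
$$\|z(t)\|\le q\|z(s)\|. \tag{3}$$
*If $[s,t]$ contains $N$ nonoverlapping intervals on each of which every $L_i$ grows by at least $\delta>0$, then*
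$$\|z(t)\|\le \|z(s)\|\,q^{\,N-\|z(s)\|/((1-q)\delta)} . \tag{4}$$

Write $\Phi_{s,t}(w)$ for the state at time $t$ of the solution that starts from $w\ge0$ at time $s$ and is driven by the increments of $X$.

**Theorem 3.** *Let $R\in\mathcal G$ and $R^{-1}\mu<0$.*

**(a)** *There is $\varepsilon>0$ with the following property. Every deterministic input on $\mathbb R$ with $X(t)/t\to\mu$ as $t\to-\infty$ has exactly one solution $W^*$ satisfying $\liminf_{T\to\infty}|W^*(-T)|/T=0$. For every $t$ and every $p>0$,*
$$\sup_{w\ge0,\ \|w\|\le\varepsilon T}\|\Phi_{-T,t}(w)-W^*(t)\|=O(T^{-p}). \tag{5}$$

**(b)** *Suppose that $X$ has stationary increments and satisfies this limit almost surely. Then $W^*$ is stationary, jointly with the increments of $X$, and every stationary solution equals $W^*$ almost surely. Almost surely, for all $w\ge0$,*
$$\limsup_{t\to\infty}t^{-1}\log\|\Phi_{0,t}(w)-W^*(t)\|<0 .$$

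Finally, let $\varrho=\lim_m\max_{i_1,\dots,i_m}|\Pi_{i_m}\cdots\Pi_{i_1}|^{1/m}$ be the joint spectral radius of the projections.

**Theorem 4.** *Let $R$ be any real matrix with unit diagonal. Every continuous input with $X(0)\ge0$ has exactly one continuous solution $(W,L)$ with $L(0)=0$ if and only if $R$ is a P-matrix and $\varrho\le1$.*

**What is new.** Theorems 2 and 3 extend and quantify Theorems 2.1 and 2.10 of [13] on all of $\mathcal G$, for arbitrary càdlàg inputs. Theorem 1 shows that both fail for every P-matrix outside $\mathcal G$, so the class cannot be enlarged. It also shows that the Dupuis–Ishii condition is necessary for (Lip). Theorem 4 extends the two-dimensional classification of uniqueness to all dimensions. To our knowledge these results are new. We do not study how the constants depend on $n$, which is the subject of [4, 9].

The implication (DI)⇒(Lip) is due to [12], and [15] derives Lipschitz continuity from a condition of the type (N). Equivalences like (G)⇔(N) belong to the theory of asynchronous iterations and infinite matrix products [2, 17]. We prove the versions we need.

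## 2. Products of the projections

Below, $C$ and $c$ denote positive constants that depend only on $R$ and the chosen norms.

The *length* of an orbit is $\sum_k|z^{k-1}_{i_k}|$. Condition (N) holds if and only if all orbits have length at most $C|z^0|$. Necessity follows by telescoping. For sufficiency, take $\|z\|$ to be the supremum of the lengths of the orbits from $z$.

If a word uses only letters from $J$, the $J$-coordinates of its orbit form an orbit for $R_J$ of the same length. In particular, (N) passes to principal submatrices.

Let $\Sigma$ be the set of finite products of the $\Pi_i$, including $I$, and let $\mathcal K$ be its closed convex hull. As is usual for matrix semigroups (cf. [7]), consider the invariant subspace
$$V=\{z:\Sigma z\text{ is bounded}\}.$$
Since $V$ is finite-dimensional, $\Sigma$ is uniformly bounded on $V$. If $V=\mathbb R^n$, all elements of $\mathcal K$ are nonexpansive for the norm $|z|_\Sigma=\sup_{A\in\Sigma}|Az|$.

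A *relaxed projection* is a map $(1-\theta)I+\theta\Pi_i$ with $0\le\theta\le1$. Let $\Pi_Jz$ be the unique vector in $z+\operatorname{span}\{d_j:j\in J\}$ that vanishes on $J$. In particular $\Pi_{[n]}=0$.

**Lemma 5.**

1. *Each $\Pi_J$ is a limit of products of relaxed projections. Hence $\Pi_J\in\mathcal K$.*
2. *Every subspace invariant under all the $\Pi_i$ has the form $\mathbb R^J=\operatorname{span}\{d_j:j\in J\}$.*
3. *If $V=\{0\}$, there is $m$ such that every $z$ satisfies $|Az|\ge2|z|$ for some product $A$ of at most $m$ projections. In particular $\varrho>1$.*

*Proof.* (1) Use induction, starting from $\Pi_\emptyset=I$. For $i\notin J$, the $i$th coordinate of $\Pi_Jd_i$ is $\sigma=\det R_{J\cup\{i\}}/\det R_J>0$. The map $\Pi_J((1-\theta)I+\theta\Pi_i)$ preserves $\{z_J=0\}$, and there it multiplies $z_i$ by $1-\theta\sigma$. It moves points only within $\operatorname{span}\{d_j:j\in J\cup\{i\}\}$. So for small $\theta>0$ its powers, applied to $\Pi_Jz$, converge to $\Pi_{J\cup\{i\}}z$.

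(2) Let $U$ be invariant and put $J=\{j:d_j\in U\}$. For $z\in U$ we have $z_id_i=z-\Pi_iz\in U$, so $z_i=0$ for $i\notin J$. Thus $\operatorname{span}\{d_j:j\in J\}\subset U\subset\mathbb R^J$. The two outer spaces have the same dimension.

(3) The open sets $\{z:|Az|>2\}$, $A\in\Sigma$, cover the unit sphere. Take a finite subcover. ∎

**Lemma 6.** *Suppose that $R$ fails (N) but all its proper principal submatrices satisfy (N). Then orbits of incomplete words have length at most $C|z^0|$. Moreover, either*

* (I) *$V=\{0\}$, or*
* (II) *$\Sigma$ is bounded and some fair orbit is bounded away from $0$.*

*Proof.* The first assertion follows from (N) for the proper submatrices.

By Lemma 5, $V=\mathbb R^J=\operatorname{span}\{d_j:j\in J\}$. Suppose $\emptyset\ne J\ne[n]$. Letters in $J$ do not change $z_{J^c}$. By (N) for $R_{J^c}$, the moves with letters outside $J$ therefore have total length at most $C|z^0|$. The other moves do not increase the norm of $z_J$ given by (N) for $R_J$. Hence $\Sigma$ is bounded, contradicting $J\ne[n]$.

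It remains to treat $V=\mathbb R^n$. We use $|\cdot|_\Sigma$ and its operator norm. Cut any word successively into shortest complete words and an incomplete remainder. Each piece is an incomplete word followed by at most one letter, so its length is at most $C$ times the norm of its starting point. If, for some $N$, all products of $N$ complete products had norm at most $1/2$, summing a geometric series would give (N).

So for each $N$ there are a unit vector and $N$ complete products along which its norm stays above $1/2$. A diagonal argument gives a unit vector $z$ and limits $A_1,A_2,\dots$ of complete products with $|A_k\cdots A_1z|_\Sigma\ge1/2$ for all $k$. Replace each $A_k$ by a complete product within distance $2^{-k-2}$. All the maps are nonexpansive, so the resulting fair orbit has norm at least $1/4$ throughout. ∎

**Proposition 7.** *Conditions (G), (N) and (DI) are equivalent to each other and to the following.*

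* **(N\*)** *There is a norm with $\|\Pi_i^T\nu\|_\circ+|\langle\nu,d_i\rangle|\le\|\nu\|_\circ$ for all $\nu$ and $i$.*

*Proof.* **(N)⇒(G).** Let $A$ be a complete product. Along its orbit from $z$, every coordinate vanishes at some step. So $\|z\|$ is at most $C$ times the length of this orbit, which gives $\|z\|\le C(\|z\|-\|Az\|)$. Thus all complete products have norm at most a fixed number below $1$, and (G) follows.

**(G)⇒(N).** Suppose (N) fails. We construct a fair orbit that does not tend to $0$.

First let $\Sigma$ be unbounded, so $V=\mathbb R^J\ne\mathbb R^n$. Every $z\notin V$ has the following two properties.

* The set $\Sigma z\setminus V$ is unbounded. Otherwise the points where orbits from $z$ first enter $V$ would also be bounded, and then so would $\Sigma z$.
* For each $j$, some $y\in\Sigma z$ has $\Pi_jy\notin V$. Otherwise $\Sigma z\subset V+\mathbb Rd_j$. Then $j\notin J$, and $V+\mathbb Rd_j=V+\operatorname{span}\Sigma z$ is invariant, so it equals $\mathbb R^{J\cup\{j\}}$. It follows that $\Pi_je_j\in V$. The other projections fix $e_j$, so $e_j\in V$, contradicting $j\notin J$.

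Use the two properties alternately, letting $j$ cycle through $[n]$. This gives an unbounded fair orbit.

Now let $\Sigma$ be bounded. Choose a minimal $S$ such that $R_S$ fails (N). Then $R_S$ is in case (II). So there is a bounded orbit $(z^k)$ in $\mathbb R^n$ that uses exactly the letters of $S$, each infinitely often, and has $|z^k_S|\ge c$.

Adding a constant vector from $\mathbb R^{S^c}$ gives another such orbit. We may therefore assume that $z^k_{S^c}\to0$ along a subsequence. Let $A$ be a product of all the $\Pi_j$ with $j\notin S$. It fixes $\mathbb R^S$ pointwise, so $Az^k-z^k\to0$ along the subsequence.

Insert $A$ at infinitely many times $k$, chosen so that the numbers $|Az^k-z^k|_\Sigma$ have sum less than $c/2$. By nonexpansiveness, the new orbit stays within $c/2$ of the old one at corresponding times. It is fair and does not tend to $0$.

**(N)⇔(N\*).** The projections associated with $R^T$ are $R^T\Pi_i^T(R^T)^{-1}$. The substitution $y=R^T\nu$ shows that (N\*) is (N) for $R^T$. If $R$ satisfies (N), its complete products are uniform strict contractions, and so are their transposes in the dual norm. Hence $R^T$ satisfies (G), and therefore (N). The converse follows by symmetry.

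**(N\*)⇔(DI).** In terms of support functions, (N\*) says that some symmetric convex body $B$ satisfies
$$\Pi_iB+[-1,1]d_i\subset B\qquad(1\le i\le n). \tag{6}$$
If (6) holds, $z\in\partial B$ and $|z_i|<1$, then $z\pm\epsilon d_i\in B$ for small $\epsilon$. This gives (DI).

Conversely, let $B$ satisfy (DI), let $z\in B$, and put $y=\Pi_iz+td_i$ with $|t|\le1$. Suppose $y\notin B$. Then $y/r\in\partial B$ for some $r>1$, and $|y_i/r|<1$. So there is $\nu\perp d_i$ with $\langle\nu,\cdot\rangle\le1$ on $B$ and $\langle\nu,y\rangle=r$. But then $\langle\nu,z\rangle=r>1$, a contradiction. Thus $B$ satisfies (6), and so does the symmetric body $B\cap(-B)$. ∎

## 3. Lipschitz continuity and Theorem 2

Assume (N), and hence (N\*). For any two norms $p_1,p_2$, the matrices $A$ satisfying $p_1(Az)+p_2(z-Az)\le p_1(z)$ for all $z$ form a closed convex semigroup containing $I$. Therefore every $A\in\mathcal K$ satisfies
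$$\|Az\|+|R^{-1}(z-Az)|_1\le\|z\|,\qquad \|A^T\nu\|_\circ+|\nu-A^T\nu|_1\le\|\nu\|_\circ . \tag{7}$$

Let $\pi(x)$ be the vector $w$ solving (1). On the closed convex cone $\{w-R\ell:w\in\mathbb R_+^{J^c},\ \ell\in\mathbb R_+^J\}$ we have $\pi=\Pi_J$, and these cones cover $\mathbb R^n$. Cut the segment from $x'$ to $x$ into pieces that each lie in one cone. By Lemma 5(1), this gives
$$\pi(x)-\pi(x')=A(x-x')\quad\text{for some }A\in\mathcal K. \tag{8}$$

**Proof of (N)⇒(Lip).** Call a solution a *step solution* if $W$ and $L$ are constant on the intervals $[t_k,t_{k+1})$ of a locally finite partition. Every step input has a step solution. Indexing values by steps, it is given by $W_k=\pi(X_k+RL_{k-1})$, with $L_{-1}=0$.

For two step solutions on a common partition, put $h_k=X_k-X_k'$ and $y_k=R(L_k-L_k')$. By (8),
$$y_k=A_ky_{k-1}-(I-A_k)h_k,\qquad A_k\in\mathcal K .$$
Let $\gamma$ be the norm dual to $\|\cdot\|_\circ$. By (7),
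$$\langle\nu,y_k\rangle\le\|A_k^T\nu\|_\circ\,\gamma(y_{k-1})+|\nu-A_k^T\nu|_1|h_k|\le\|\nu\|_\circ\max\{\gamma(y_{k-1}),|h_k|\}.$$
Hence $\gamma(y_k)\le\max_{j\le k}|h_j|$. This is the Lipschitz bound for step solutions, for both $W$ and $L$.

Every solution is a uniform limit of step solutions. Indeed, choose intervals $I_k=[t_k,t_{k+1})$ on which $W$ and $L$ oscillate by at most $\epsilon$. On $I_k$ put
$$\tilde W_i=\inf_{I_k}W_i,\qquad\tilde L=L(t_{k+1}-).$$
If $\tilde L_i$ jumps at $t_k$, then $dL_i$ charges $I_k$, so $\tilde W_i(t_k)=0$. Thus $(\tilde W,\tilde L)$ is a step solution for an input within $C\epsilon$ of $X$. The Lipschitz bound therefore holds for all solutions, and it implies uniqueness.

For existence, approximate $X$ uniformly by step inputs. Their solutions are uniformly Cauchy. The identities $\int W_i\,dL_i=0$ pass to the limit, because the regulators are locally uniformly bounded and the limiting $W_i$ is a uniform limit of step functions. ∎

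**Proof of Theorem 2(b).** Restart both solutions at time $s$. For a common step driving path, (8) gives $z_k=A_kz_{k-1}$, and the increment of $L-L'$ is $R^{-1}(z_k-z_{k-1})$. Summing the first inequality in (7) gives (2). The general case follows from (Lip) and the lower semicontinuity of variation.

Under the hypothesis of (3), each $z_i$ takes both a nonpositive and a nonnegative value on $[s,t]$. Hence
$$\|z(s)\|\le C\sum_i\operatorname{Var}_{[s,t]}(L_i-L_i')\le C\big(\|z(s)\|-\|z(t)\|\big).$$
We may take $C>1$. This is (3), with $q=1-1/C$.

Next suppose that every $L_i$ grows by at least $\delta$ on $[s,t]$. We claim that
$$\|z(t)\|\le\|z(s)\|-(1-q)\min\{\|z(s)\|,\delta\}. \tag{9}$$
This is clear if $z(s)=0$. Otherwise take $0<r<\min\{\|z(s)\|,\delta\}$. Start a third solution $W''$ at the point of the segment from $W(s)$ to $W'(s)$ at distance $r$ from $W(s)$.

By (2), every coordinate of its regulator grows by at least $\delta-r>0$. So (3) applies to $W$ and $W''$, and gives $\|W(t)-W''(t)\|\le qr$. By (2) again, $\|W''(t)-W'(t)\|\le\|z(s)\|-r$. Adding these bounds and letting $r$ increase proves (9).

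For (4), note that $\|z\|$ is nonincreasing. By (9), it is at most $\delta$ after $\lfloor\|z(s)\|/((1-q)\delta)\rfloor$ of the given intervals. Each further interval multiplies it by at most $q$. ∎

**Proof of Theorem 2(a).** By (Lip), a bounded change of the input changes the regulator by a bounded amount. So "some" and "all" agree in condition 2.

*2⇒3.* Put $h=X'-X$ and $X''=X+h(\cdot\wedge T)$. By (2), $W(X'')-W(X)$ has finite variation on $[T,\infty)$, so it converges. Both $L_i(X)$ and $L_i(X'')$ diverge, so both $W_i(X)$ and $W_i(X'')$ have arbitrarily late zeros. The $i$th coordinate of the limit is therefore both nonnegative and nonpositive, hence $0$. Consequently
$$\limsup_{t\to\infty}|W_i(X')(t)-W_i(X)(t)|\le K\sup_{t\ge T}|h(t)-h(T)|.$$
Let $T\to\infty$.

*3⇒1* is immediate.

*1⇒4.* Suppose $(X+R\hat L)_i\ge-b$ for some $b\ge0$. Then $\hat L$ is the regulator for $re_i+X$ whenever $r\ge b$. So $W_i((b+1)e_i+X)-W_i(be_i+X)\equiv1$, which contradicts condition 1.

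*4⇒2.* Let $(W,L)$ be the solution for $X$, and suppose $L_i$ is bounded. Then $(W_J,L_J)$ is the solution for the matrix $R_J$ and the input $X_J+(d_i)_JL_i$. This input is a bounded perturbation of $X_J$. By (Lip) for $R_J$, the difference $L-\hat L$ is bounded. So $(X+R\hat L)_i=W_i-(R(L-\hat L))_i$ is bounded below. ∎

In particular, (N) implies (F).

## 4. Proof of Theorem 3

**(a)** Put $\lambda=-R^{-1}\mu>0$ and $\lambda_*=\min_i\lambda_i$. The input $\mu t$ has the solution $(0,\lambda t)$. Let $f=W(w+\mu\,\cdot)$, where $w\ge0$.

If $f(t)\ne0$, then $\|f\|\ge\|f(t)\|>0$ on $[0,t]$. Applying (9) on a fine partition of $[0,t]$ gives
$$\|f(t)\|\le\|w\|-(1-q)\lambda_*t.$$
Set $\varepsilon=(1-q)\lambda_*/4$ and $B_T=\{w\ge0:\|w\|\le\varepsilon T\}$. For $w\in B_T$, it follows that from time $T/4$ onward $f$ vanishes and its regulator grows at rate $\lambda$.

On $[-T,-T/4]$, the increments of $X$ differ from those of $\mu t$ by $o(T)$, uniformly. By (Lip), the solution started from $w$ at time $-T$ satisfies
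$$\Phi_{-T,t}(w)=o(T),\qquad L(t)-L(s)=\lambda(t-s)+o(T), \tag{10}$$
uniformly over $w\in B_T$ and $-3T/4\le s\le t\le-T/4$. This has two consequences.

* For large $T$, we have $\Phi_{-T,-T'}(B_T)\subset B_{T'}$ whenever $T/4\le T'\le T/2$.
* For each $m$ and all sufficiently large $T$, the map $\Phi_{-T,-T/2}$ is $q^m$-Lipschitz on $B_T$. To see this, split $[-3T/4,-T/2]$ into $m$ equal intervals. By (10) all regulators increase on each of them, so (3) applies $m$ times.

Fix $t$. For large $k$, the compact sets $\Phi_{-2^k,t}(B_{2^k})$ decrease. Their diameters are $O(2^kq^{mk})$ for every $m$. Define $W^*(t)$ to be their common point. Continuity of $\Phi_{s,t}$ gives $W^*(t)=\Phi_{s,t}(W^*(s))$, so $W^*$ is a solution.

For general $T$, choose $k$ with $2^k\in[T/4,T/2]$ and use the first consequence. This gives (5).

Since $W^*(-2^k)\in B_{2^k}$ for large $k$, (10) gives $W^*(-T)=o(T)$. Any solution with $\liminf|W(-T)|/T=0$ has $W(-T)\in B_T$ along a sequence $T\to\infty$. By (5) it equals $W^*$.

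**(b)** The formula $W^*(t)=\lim_{T\to\infty}\Phi_{t-T,t}(0)$ expresses $W^*$ as a measurable function of the increments of $X$ that commutes with shifts. This gives joint stationarity. In particular, the regulator $L^*$ of $W^*$ has stationary increments.

If $W$ is a stationary solution, then $W(-T)/T\to0$ in probability, and hence almost surely along a subsequence. By (a), $W=W^*$.

By (10), every coordinate of $L^*(0)-L^*(-m)$ tends to infinity almost surely. Let $E_{k,m}$ be the event that every $L_i^*$ grows by at least $1$ on $[k,k+m]$. By stationarity, $P(E_{0,m})\to1$.

By Birkhoff's theorem, the frequency of integers $k\ge0$ for which $E_{k,m}$ occurs is the conditional probability of $E_{0,m}$ given the invariant σ-field. This is almost surely positive on $E_{0,m}$. So, almost surely, the frequency is positive for some $m$. We may then take $N$ in (4), with $\delta=1$ and $L=L^*$, to grow linearly in $t$. This gives exponential convergence for all $w$ simultaneously. ∎

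The inputs in (St) satisfy the hypotheses of (b), by the ergodic theorem. So (N) implies (St).

## 5. The converse implications in Theorem 1

### 5.1 (Lip) implies (N\*)

Take a word $i_1,\dots,i_m$ and numbers $c_k\in[-1,1]$. Put $y^0=z^0=0$ and
$$y^k=\Pi_{i_k}y^{k-1}+c_kd_{i_k},\qquad z^k=y^k-c_ke_{i_k}.$$
Then $z^k_{i_k}=0$, and $R^{-1}(y^k-y^{k-1})$ is a multiple of $e_{i_k}$. Let its positive and negative parts be the jumps of $L$ and $L'$ at time $k$. On $[k,k+1)$ put $W=(z^k)^+$ and $W'=(z^k)^-$.

These are step solutions. Their inputs differ by $z^k-y^k$, which has norm at most $1$. So $|y^m|\le K+1$. On the other hand,
$$\langle\nu,y^m\rangle=\sum_{k=1}^m c_k\langle\Pi_{i_{k+1}}^T\cdots\Pi_{i_m}^T\nu,\ d_{i_k}\rangle .$$
For suitable signs $c_k$, the right side is the length of the orbit for $R^T$ that starts at $R^T\nu$ and follows the reversed word. All such lengths are therefore at most $(K+1)|\nu|_1$. This is (N) for $R^T$, which is (N\*). ∎

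### 5.2 (F) implies (G)

A *difference path* is a locally Lipschitz path $z$ such that $u=R^{-1}z$ satisfies
$$z_i\dot u_i\le0\quad\text{a.e., for every }i .$$
Equivalently, $u_i$ is nonincreasing on intervals where $z_i>0$ and nondecreasing on intervals where $z_i<0$. The second form shows that a locally uniform limit of uniformly Lipschitz difference paths is a difference path. Moving linearly from a point to its image under a relaxed projection gives a difference path.

Following Mandelbaum (see [5]), we associate with a difference path the two pairs
$$W=z^+,\quad dL=(\dot u)^+dt;\qquad W'=z^-,\quad dL'=(\dot u)^-dt, \tag{11}$$
with $L(0)=L'(0)=0$. They are solutions for $z(0)+X$ and $X$, where $X=W'-RL'$. This remains true if we add to both $dL_i$ and $dL_i'$ a locally finite measure carried by $\{z_i=0\}$, and redefine $X$ accordingly.

Suppose (G) fails. By linearity, some fair orbit starting at a basis vector $a=e_j$ does not tend to $0$. Traverse each of its moves in unit time, and pause for unit time after each move. During the pause after a move with letter $i$ we have $z_i=0$, and we add $dt$ to $dL_i$ and $dL_i'$. All regulators now diverge, while $W-W'=z$ does not tend to $0$. So (F) fails, even for a continuous piecewise linear input. ∎

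### 5.3 (St) implies (N)

The next proposition completes the proof of Theorem 1.

**Proposition 8.** *Suppose (N) fails. Then there is an input on $\mathbb R$ with the following properties.*

* *Its increments are stationary, ergodic and uniformly bounded on unit intervals.*
* *$R^{-1}E[X(1)-X(0)]<0$.*
* *It has two bounded solutions $W,W'$, jointly stationary with its increments, such that $\inf_t|W(t)-W'(t)|>0$ and the laws of $W(0)$ and $W'(0)$ differ.*

*Proof.* Choose a minimal $S$ such that $R_S$ fails (N).

**Step 1: a difference path that does not decay.** In this step we work in $\mathbb R^S$ with the matrix $R_S$. We construct an infinite concatenation of polygonal difference paths, called *tours*, such that:

* the tours have uniformly bounded length;
* they lie in a fixed annulus $c\le|z|\le C$;
* each coordinate vanishes somewhere on each tour.

In case (II) of Lemma 6, cut the fair orbit into shortest complete words and interpolate linearly. Lemma 6 bounds the lengths. Each interpolated point is mapped to an orbit point by one projection, so it is bounded away from $0$.

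In case (I), let $C_0\ge1$ bound the norms of the incomplete products. By Lemma 5(1), fix a product $F$ of relaxed projections with $|F|\le1/2$. Start from a unit vector. By Lemma 5(3), a word with boundedly many letters takes it to norm greater than $C_0$. This word must be complete. Then run through the factors of $F$ repeatedly, stopping at the first return to the unit sphere, possibly in the middle of a move. This is one tour, and it has boundedly many moves.

In the second phase of this tour the norm is at least $1$. Each point of the first phase is mapped to norm greater than $1$ by boundedly many projections, so it is bounded away from $0$. Start the next tour at the endpoint.

In both cases, traverse each tour in unit time at constant speed, and then rest for unit time. The resulting path is bounded and Lipschitz. Every closed time interval of length $3$ contains a zero of each coordinate and a unit interval of rest.

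**Step 2: the remaining coordinates.** Extend $u=R_S^{-1}z$ by zeros. Then $Ru$ is a bounded Lipschitz difference path for $R$ whose $S$-coordinates are $z$.

By the Arzelà–Ascoli theorem, the limits of its shifts by times tending to $+\infty$ form a nonempty compact shift-invariant subset of $C(\mathbb R,\mathbb R^n)$. Let $\Omega$ be a minimal nonempty closed invariant subset. Every $\omega\in\Omega$ is a difference path with $|\omega_S|\ge c$, and $(R^{-1}\omega)_j=0$ for $j\notin S$. It inherits the intervals of rest and the zeros of the coordinates in $S$.

For $j\notin S$, let $b_j$ be the average of the maximum and the minimum of $\omega_j(0)$ over $\Omega$. If these two values agree, then $\omega_j\equiv b_j$. Otherwise the open sets $\{\omega_j(0)>b_j\}$ and $\{\omega_j(0)<b_j\}$ are nonempty. By minimality, finitely many shifts of each cover $\Omega$. In either case, $\omega_j$ takes the value $b_j$ with uniformly bounded gaps.

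Put an ergodic shift-invariant probability measure on $\Omega$, and now set
$$z=\omega-\sum_{j\notin S}b_je_j,\qquad u=R^{-1}z .$$
This is still a difference path, since $z_S$ and $\dot u$ are unchanged and $\dot u_j=0$ for $j\notin S$. It is stationary and ergodic, and $c\le|z|\le C$. Every coordinate has zeros with uniformly bounded gaps.

**Step 3: the input.** Let
$$g_i(t)=\max\{s\le t:z_i(s)=0\}.$$
This function is nondecreasing and right-continuous, and $dg_i$ is carried by $\{z_i=0\}$. The process $g_i(t)-t$ is bounded and stationary, so $E[g_i(1)-g_i(0)]=1$.

Let $\chi(t)$ be the distance, truncated at $1$, from $t$ to the closed set of times at which $z$ is not locally constant. Then $\dot u=0$ on $\{\chi>0\}$. The intervals of rest give $P(\chi(0)>0)>0$. Replacing $z$ by $-z$ if necessary, we may assume that $E[\chi(0)|z^+(0)|_2^2]>0$.

For $\beta\in\{0,1\}$ define
$$W=z^++\beta\chi z^+,\qquad W'=z^-+\beta\chi z^+,$$
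$$dL_i=(\dot u_i)^+dt+dg_i,\qquad dL_i'=(\dot u_i)^-dt+dg_i,$$
with $L(0)=L'(0)=0$, and put $X=W'-RL'$. The extra term $\chi z_i^+$ vanishes wherever $\dot u\ne0$ or $z_i=0$. As in (11), both pairs are therefore solutions on $\mathbb R$ for $X$.

The paths $W,W'$ and the increments of $X$ are functions of $z$ that commute with shifts. So they are jointly stationary and ergodic, and they satisfy the stated upper bounds. Also $|W-W'|=|z|\ge c$, and
$$R^{-1}E[X(1)-X(0)]=-EL'(1)\le-(1,\dots,1)^T .$$
Finally, at time $0$,
$$E|W|_2^2-E|W'|_2^2=E|z^+|_2^2-E|z^-|_2^2+2\beta E\big[\chi|z^+|_2^2\big].$$
This is nonzero for at least one value of $\beta$. For that value the two laws differ. ∎

## 6. Proof of Theorem 4

**Necessity.** If $R$ is not a P-matrix, there is $v\ne0$ with $v_i(Rv)_i\le0$ for all $i$ [11, §3.3]. Then $(t(Rv)^+,tv^+)$ and $(t(Rv)^-,tv^-)$ are distinct solutions for the same linear input.

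Now let $R$ be a P-matrix with $\varrho>r>1$. There are finite orbits from unit vectors along which $r^{-k}|z^k|$ becomes arbitrarily large. Stop each at an index $m$ that maximizes this quantity. These indices are unbounded, and $|z^{m-j}|\le r^{-j}|z^m|$ for $0\le j\le m$.

Normalize, shift indices and pass to a diagonal subsequence. This gives an orbit $(z^k)_{k\le0}$ with $|z^0|=1$ and $|z^k|\le r^k$. Its polygonal interpolation has finite length and begins at $0$. Parametrize it by arc length and keep it constant after it reaches $z^0$. The result is a nonzero difference path starting at $0$. By (11), some Lipschitz input has two solutions.

**Sufficiency.** Every P-matrix is completely-S, meaning that each principal submatrix maps some nonnegative vector to a strictly positive one [11]. For completely-S matrices, every continuous input with $X(0)\ge0$ has a continuous solution [8].

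Given two continuous solutions, change time by $t\mapsto t+|L(t)|_1+|L'(t)|_1$. Then $W-W'=R(L-L')$ becomes Lipschitz, and it is a difference path starting at $0$. It suffices to show that, when $\varrho\le1$, every such path $z$ vanishes.

We use induction on $n$. The bound $\varrho\le1$ passes to principal submatrices, since their products are principal blocks of products for $R$. By Lemma 5, $V=\mathbb R^J=\operatorname{span}\{d_j:j\in J\}$ with $J\ne\emptyset$.

Suppose $J\ne[n]$. Then $z_{J^c}=R_{J^c}u_{J^c}$ is a difference path for $R_{J^c}$, so it vanishes. Hence $z_J=R_Ju_J$ is a difference path for $R_J$, and it vanishes too.

Suppose $J=[n]$, which includes the case $n=1$. We show that $|z(t)|_\Sigma$ is nonincreasing. Fix a time at which $z$ and $|z|_\Sigma$ are differentiable and all the inequalities $z_i\dot u_i\le0$ hold. Let $Z=\{i:z_i=0\}$.

For $v\in\operatorname{span}\{d_i:i\in Z\}$ we have $\Pi_Z(z+v)=z$. Since $\Pi_Z\in\mathcal K$, this gives $|z+v|_\Sigma\ge|z|_\Sigma$. By the Hahn–Banach theorem, the norm has a subgradient $\nu$ at $z$ with $\langle\nu,d_i\rangle=0$ for all $i\in Z$. For $i\notin Z$,
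$$0\ge|\Pi_iz|_\Sigma-|z|_\Sigma\ge-z_i\langle\nu,d_i\rangle .$$
Together with $z_i\dot u_i\le0$, this shows that $\langle\nu,d_i\rangle\dot u_i\le0$ for every $i$.

The function $s\mapsto|z(s)|_\Sigma-\langle\nu,z(s)\rangle$ has a minimum at the chosen time. Therefore
$$\frac d{dt}|z|_\Sigma=\langle\nu,\dot z\rangle=\sum_i\langle\nu,d_i\rangle\dot u_i\le0 .$$
Since $|z|_\Sigma$ is locally Lipschitz and starts at $0$, it vanishes. ∎

## 7. Examples

**Arbitrary signs.** Let $Q$ be the matrix of absolute values of the entries of $I-R$. Let $r\ge1$ exceed its spectral radius. Put $w=(rI-Q^T)^{-1}(1,\dots,1)^T>0$ and $\|z\|=\sum_jw_j|z_j|$. Then
$$\|\Pi_iz\|\le\|z\|+\big((r-1)w_i-1\big)|z_i|\le r\|z\| .$$
If $Q$ has spectral radius below $1$, the eigenvalues of each $R_J$ lie in the disc $\{|\zeta-1|<1\}$, so $R$ is a P-matrix. Taking $r=1$ gives $R\in\mathcal G$.

If the spectral radius equals $1$, letting $r\downarrow1$ gives $\varrho\le1$. So for P-matrices, the critical uniqueness theorem of [6] holds for every continuous input, not only for Brownian motion.

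**Positive definite matrices.** If $R$ is symmetric positive definite, $\Pi_i$ is the orthogonal projection onto $\{z_i=0\}$ for the inner product $x^TR^{-1}y$. In finite dimension, fair products of finitely many orthogonal projections converge to the projection onto the intersection of their ranges [1]. Hence $R\in\mathcal G$. For example, take all off-diagonal entries equal to $\alpha\in(0,1)$. Then $Q$ has spectral radius $(n-1)\alpha$, which can be arbitrarily close to $n-1$.

**Openness.** Let $R\in\mathcal G$, and let $R'$ be a P-matrix with unit diagonal and $\eta=\max_i\|d_i'-d_i\|<1$. Then $\|\Pi_i'z\|+(1-\eta)|z_i|\le\|z\|$, so $R'\in\mathcal G$. Thus all small perturbations of the preceding examples, symmetric or not, belong to $\mathcal G$.

**Dimension two.** Put $\kappa=R_{12}R_{21}$. After the first move, each full alternation of the two projections multiplies the vector by $\kappa$. So $R\in\mathcal G$ exactly when $|\kappa|<1$. Theorem 4 gives uniqueness exactly when $-1\le\kappa<1$, in agreement with [5, 6]. At $\kappa=-1$, every continuous input has a unique solution, but the initial condition can be remembered forever even though both regulators diverge.
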